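# The Harnack inequality for weighted Kolmogorov equations: necessary and sufficient conditions, and optimal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nyström proved a Harnack inequality for kinetic equations $wYu=\operatorname{div}(wA\nabla u)$ with $w\in A_2$. We treat $\omega Yu=\operatorname{div}(wA\nabla u)$ with two independent weights and a Kolmogorov drift $Y$ of any step. We determine exactly the pairs $(\omega,w)$ for which the intrinsic Harnack inequality holds. For $\omega=w$ the condition is doubling together with the Poincaré inequality. For every such pair we obtain the optimal growth of the Harnack constant in the ellipticity, and the critical exponent of the weak Harnack inequality.

## 1. Introduction

### 1.1 Setting

Let $x\in\mathbb R^n$, $y=(y_1,\dots,y_\ell)\in\mathbb R^{m_1}\times\dots\times\mathbb R^{m_\ell}=\mathbb R^m$ and $P=(x,y,t)$. Fix surjective linear maps $E_j:\mathbb R^{m_{j-1}}\to\mathbb R^{m_j}$, where $m_0=n$, and put
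$$Y=\partial_t+E_1x\cdot\nabla_{y_1}+\sum_{j\ge2}E_jy_{j-1}\cdot\nabla_{y_j}=:\partial_t+(Ex+Ny)\cdot\nabla_y .$$
The matrix $N$ is nilpotent. We write $e^{sY}$ for the flow of $Y$. The symbols $\nabla$ and $\operatorname{div}$ act in $x$, and extrema of measurable functions are essential extrema.

Let $\omega(x)$ and $w(x)$ be weights, that is, locally integrable and a.e. positive. We study
$$\omega\,Yu=\operatorname{div}(wA\nabla u),\tag{1}$$
where $A(P)$ is a real measurable matrix with
$$|\xi|^2+|A\xi|^2\le H\,A\xi\cdot\xi\qquad(\xi\in\mathbb R^n)\tag{2}$$
for some $H\ge2$. If $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A|\le\Lambda$, one can take $H=(1+\Lambda^2)/\lambda$. If $A$ is also symmetric, one can take $H=\Lambda+1/\lambda$.

To give (1) a meaning, we assume throughout that the gradient is closable: if $f_j$ are smooth, and $f_j\to0$ and $\nabla f_j\to g$ in $L^2(w)$ on an open set, then $g=0$. This holds if $1/w\in L^1_{\rm loc}$. It also follows from conditions (W1) and (W2) below [FHK].

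Put $d\mu=\omega\,dP$, $d\sigma=w\,dP$ and $\nu=\mu+\sigma$. The class $\mathcal H(\Omega)$ consists of the local $L^2(\nu)$ limits of smooth functions whose gradients converge locally in $L^2(\sigma)$. For $f\in\mathcal H(\Omega)$ and $F\in L^2_{\rm loc}(\sigma)$, the inequality $\omega Yf\le\operatorname{div}(wF)+wg$ means
$$-\int fY\varphi\,d\mu\le\int(-F\cdot\nabla\varphi+g\varphi)\,d\sigma\qquad(0\le\varphi\in C_c^\infty(\Omega)).$$
Taking $F=A\nabla f$ and $g=0$ defines subsolutions, and hence supersolutions and solutions.

### 1.2 Previous results

For $\omega=w=1$ and $\ell=1$, the Harnack inequality is due to Golse, Imbert, Mouhot and Vasseur [GIMV]. Quantitative proofs and extensions to higher step appear in [GI, GM, DH, A+], and a formulation with attainable sets appears in [AEP]. The sharpest unweighted result is that of Dietert, Mouhot, Niebel and Zacher [DMNZ]. They obtain the optimal constant $e^{CH}$ and the optimal range of weak Harnack exponents.

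The best weighted result we know is Nyström's [N, Theorem 1.2]. It treats $\ell=1$, $x=(v,z)$, $Ex=v$ and $\omega=w\in A_2$, and it requires a solution in a sufficiently large cylinder $Q_{R_*}$. Its Harnack constant and weak Harnack exponent come from a compactness argument and are not effective.

For the heat equation, the Harnack inequality is equivalent to doubling together with the Poincaré inequality, by Grigor'yan, Saloff-Coste and Sturm [G, SC, St]. Sufficient conditions for parabolic equations with $\omega\ne w$ are given in [CS, GW], whose intrinsic time scale we use.

### 1.3 Results

Define
$$\Psi(x,r)=r^2\,\frac{\omega(B_r(x))}{w(B_r(x))},\qquad V(x,r)=\omega(B_r(x))\,\Psi(x,r)\prod_{j}\big(r\Psi(x,r)^j\big)^{m_j}.$$
With $\Psi=\Psi(x_P,r)$, the intrinsic rescaling is
$$T_{P,r}(x',y',t')=e^{\Psi t'Y}P+(rx',\,r\Psi y_1',\dots,r\Psi^\ell y_\ell',\,0).$$

We call $(\omega,w)$ **admissible** if there are $C_0\ge1$ and $\beta\in(0,1]$ such that the following hold for all centres and radii.

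* **(W1)** $\omega(B_{2r})\le C_0\,\omega(B_r)$ and $w(B_{2r})\le C_0\,w(B_r)$.
* **(W2)** $\inf_c\int_{B_r}|f-c|^2w\le C_0r^2\int_{B_{C_0r}}|\nabla f|^2w$ for all smooth $f$.
* **(W3)** $\Psi(x,r)\le C_0(r/R)^\beta\,\Psi(x,R)$ for $r\le R$.

By (W1) and (W3) there are $D$ and $C_D$ such that
$$\frac{V(x,R)}{V(x,r)}\le C_D\Big(\frac{\Psi(x,R)}{\Psi(x,r)}\Big)^{D/2}\qquad(r\le R).\tag{3}$$
Let $D_*$ be the infimum of such $D$. The definition of $V$ gives $D_*\ge4$.

A **path** is a curve $\gamma(t)=(a(t),b(t),t)$ on an interval $[t_0,t_1]$, $t_0<t_1$, with $a$ Lipschitz and $\dot b=Ea+Nb$. A **configuration** consists of a bounded open set $\Omega$ and nonempty open sets $U^\pm\Subset\Omega$, such that a path in $\Omega$ leads from each point of $\overline{U^-}$ to each point of $\overline{U^+}$.

**Theorem 1.** *Let $(\omega,w)$ be admissible, let $(\Omega,U^-,U^+)$ be a configuration, and let $T=T_{P,r}$ with $P$ and $r$ arbitrary.*

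*(a) Every solution $u\ge0$ in $T\Omega$ satisfies*
$$\sup_{TU^-}u\le e^{CH}\inf_{TU^+}u .$$

*(b) If (3) holds and $0<p<D/(D-2)$, every supersolution $u\ge0$ in $T\Omega$ satisfies*
$$\Big(\frac1{\mu(TU^-)}\int_{TU^-}u^p\,d\mu\Big)^{1/p}\le e^{CH}\inf_{TU^+}u .$$

*(c) Solutions are locally Hölder continuous with exponent $e^{-CH}$.*

*Here $C$ depends only on $Y$, $C_0$, $\beta$ and the configuration, and in (b) also on $p$, $D$ and $C_D$.*

**Theorem 2 (converse).** *Let $\omega,w$ be weights and $A=I$. Suppose that for each configuration the inequality in (a) holds with some constant independent of $P$ and $r$. Then $(\omega,w)$ is admissible.*

**Theorem 3 (optimality).** *Fix any admissible pair and any configuration.*

*(i) The best constant in (a) is at least $ce^{cH}$, with $c>0$ independent of $H$.*

*(ii) If $p>D_*/(D_*-2)$, then (b) holds with no constant independent of $P$ and $r$, even for $A=I$.*

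**Comparison with [N].** If $\omega=w$, then $\Psi=r^2$, the map $T_{P,r}$ is the usual kinetic rescaling, and (W3) is automatic. Weights in $A_2$ satisfy (W1) and (W2) [FKS], and for them $\mathcal H$ is the energy class of [N].

The boxes $Q^\pm$ of [N] are given by $|v|,|z|<\frac14$ and $|y|<\frac1{64}$, with time intervals $(-\frac34,-\frac12)$ and $(-\frac14,-\frac18)$. They form a configuration already in $Q_1=\{|x|<1,\ |y|<1,\ -1<t<0\}$. To see this, let $s\in[0,1]$ be rescaled time, interpolate $x$ affinely, and add $6s(1-s)c$ to $v$, where
$$c=\frac{y_+-y_-}{t_+-t_-}-\frac{v_-+v_+}2,\qquad |c|\le\tfrac38 .$$
Then $|v|\le\frac{13}{16}$, and the path stays in $Q_1$.

So Theorem 1 contains the main theorem of [N], with $R_*=1$ and an optimal constant. In that setting the critical weak Harnack exponent is
$$1+\frac{2}{d_*+3m},$$
where $d_*$ is the infimum of those $d$ with $w(B_R)\le C(R/r)^dw(B_r)$ for concentric balls, $r\le R$.

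**New examples ($n\ge2$).**

* Let $w=|x|^a$ and $\omega=|x|^b$ with $a,b>-n$. Then (W1) and (W2) hold [HKM, Ch. 15], and $\Psi\approx r^2(|x|+r)^{b-a}$. The Harnack inequality therefore holds if and only if $a<b+2$. The result of [N] covers $a=b\in(-n,n)$.
* The equation $Yu=\operatorname{div}(wA\nabla u)$ is covered for all $w\in A_{1+2/n}$. Indeed, $w\in A_p$ for some $p<1+2/n$, and this gives (W3).

We do not treat the endpoint exponent in (b), or weights depending on $(y,t)$. Section 8 proves the sharp transfer of one third of a derivative in $y$, which addresses a question in [N, §10].

**Method.** Trajectory proofs [GM, A+, DMNZ] change variables in $x$, which a rough weight does not allow. We instead move averages whose *weighted barycentre* follows a path. Weighted barycentres were used qualitatively in [N, §6]. A convolution identity lets our averages change scale, and this yields Sobolev and Poincaré inequalities. A bounded logarithm then gives Moser's weak $L^1$ estimate. We conclude by the Moser–Bombieri–Giusti scheme [M, BG], as [DMNZ] do in the unweighted case.

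## 2. Preliminaries

Except in Section 6, the pair $(\omega,w)$ is admissible. Constants may depend on $Y$, $C_0$ and $\beta$, and are called *structural* if they depend on nothing else. They never depend on $H$.

**Scaling.** For $T=T_{P,r}$ we have $Y(f\circ T)=\Psi(x_P,r)\,(Yf)\circ T$ and $\nabla(f\circ T)=r(\nabla f)\circ T$. So if
$$\omega Yf\le\operatorname{div}(wF),\tag{4}$$
then $(f\circ T,\ rF\circ T)$ satisfies (4) with the weights
$$\frac{r^n\omega(x_P+r\,\cdot)}{\omega(B_r(x_P))},\qquad \frac{r^nw(x_P+r\,\cdot)}{w(B_r(x_P))}.$$
This pair is *normalized*: both weights give $B_1(0)$ mass one. Its time scale at $(x',\rho)$ is $\Psi(x_P+rx',r\rho)/\Psi(x_P,r)$. Conditions (W1)–(W3) and (3) keep their constants.

We therefore assume the weights normalized. For $x$ in a bounded set and $r\le1$, conditions (W1) and (W3) give
$$cr^C\le\omega(B_r(x)),\ w(B_r(x)),\ V(x,r)\le C,\qquad cr^C\le\Psi(x,r)\le Cr^\beta,\tag{5}$$
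with structural exponents. Doubling also gives $\Psi(x',r')\approx\Psi(x,r)$ when $|x-x'|\lesssim r\approx r'$.

**Controllability.** Since the $E_j$ are onto, the linear system $\dot b=Ea+Nb$ with control $\dot a$ satisfies Kalman's rank condition. Hence, if $1/L\le t_1-t_0\le L$, any $X_0,X_1\in\mathbb R^{n+m}$ are joined on $[t_0,t_1]$ by a path with
$$|a|+|b|+|\dot a|\le C(L)(|X_0|+|X_1|).\tag{6}$$
We may extend a given path $\gamma$ slightly and add such a correction. It follows that points within $\varepsilon$ of the two endpoints of $\gamma$ are joined by a path within $C\varepsilon$ of $\gamma$, with $|\dot a|$ bounded uniformly for small $\varepsilon$.

**Regularization.** The maps $(x,y,t)\mapsto(x,y+e^{tN}\xi,t+s)$ preserve $\mu$ and $\sigma$, and commute with $Y$ and $\nabla$. Average $f$ and $F$ over these maps against a mollifier in $(\xi,s)$. The resulting pairs $(f_\varepsilon,F_\varepsilon)$ are called *regular*.

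Regular pairs are smooth in $(y,t)$. On interior subdomains they satisfy (4) for each fixed $(y,t)$, as an inequality in $x$. Locally, $f_\varepsilon\to f$ in $L^2(\nu)$, while $\nabla f_\varepsilon\to\nabla f$ and $F_\varepsilon\to F$ in $L^2(\sigma)$.

**Lemma 4** (compare [N, §2]). *Let $\Phi\in C^2(\mathbb R)$ have bounded second derivative. Suppose that $u$ is a subsolution and $\Phi'\ge0$, or that $u$ is a supersolution and $\Phi'\le0$. Then*
$$\omega Y\Phi(u)\le\operatorname{div}(wA\nabla\Phi(u))-w\,\Phi''(u)A\nabla u\cdot\nabla u .$$

*Proof.* Test the regularized inequality with $|\Phi'(u_\varepsilon)|\varphi$, where $0\le\varphi\in C_c^\infty$. This is allowed because $Yu_\varepsilon\in L^2_{\rm loc}(\mu)$ and the test function is an energy limit of nonnegative smooth ones. Use $\Phi'(u_\varepsilon)Yu_\varepsilon=Y\Phi(u_\varepsilon)$ and move $Y$ onto $\varphi$. Along an a.e. convergent subsequence, every term converges, by strong $L^2$ convergence and the boundedness of $\Phi''$. ∎

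When $u$ takes values in a half-line, we specify $\Phi$ only there and extend it monotonically with bounded second derivative.

For a weight $w_1$, let $\mathrm{PI}(w_1)$ be the statement that, for some $C,K\ge1$, all balls and all smooth $f$,
$$\inf_c\frac1{w_1(B_r)}\int_{B_r}|f-c|^2w_1\le\frac{Cr^2}{w(B_r)}\int_{B_{Kr}}|\nabla f|^2w .$$
Thus (W2) is $\mathrm{PI}(w)$. The next lemma uses the standard telescoping argument [HK].

**Lemma 5.** *Let $w,w_1,w_2$ be doubling, and let $\Psi_2(x,r)=r^2w_2(B_r(x))/w(B_r(x))$ satisfy (W3). Then $\mathrm{PI}(w_1)$ implies $\mathrm{PI}(w_2)$. In particular, admissible pairs satisfy $\mathrm{PI}(\omega)$.*

*Proof.* Put $e(x,\rho)^2=\rho^2w(B_\rho(x))^{-1}\int_{B_{K\rho}(x)}|\nabla f|^2w$. Let $c$ be the $w_1$-mean of $f$ on $B_{2r}(a)$. For $x\in B_r(a)$, compare the $w_1$-means on $B_{2r}(a)\supset B_r(x)\supset B_{r/2}(x)\supset\cdots$. This gives
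$$|f(x)-c|\le Ce(a,2r)+C\sum_{k\ge0}e(x,2^{-k}r).$$
By Fubini, doubling and (W3),
$$\int_{B_r(a)}e(x,2^{-k}r)^2w_2\le C\int_{B_{2Kr}(a)}\Psi_2(\cdot,2^{-k}r)|\nabla f|^2w\le C2^{-k\beta}\Psi_2(a,r)\int_{B_{2Kr}(a)}|\nabla f|^2w .$$
Now sum the $L^2(w_2)$ norms. ∎

**Lemma 6.** *For each $r>0$ there are functions $0\le\theta_a^r\in C_c^\infty(B_r(a))$, locally Lipschitz in $a\in\mathbb R^n$, such that*
$$\int\theta^r_a\,\omega=1,\qquad\int x\,\theta_a^r\,\omega=a,\qquad\theta^r_a+r|\nabla\theta^r_a|+r|\nabla_a\theta^r_a|\le\frac C{\omega(B_r(a))}.$$

*Proof.* Let $h=r/(4\sqrt n)$ and $j\in h\mathbb Z^n$. For each $e\in\{\pm1\}^n$, take a standard bump supported in $B_{h/2}(j+he)$ and normalize it in $L^1(\omega)$. The $\omega$-barycentres of these bumps lie one in each open orthant with vertex $j$. No hyperplane strictly separates them from $j$, so some convex combination $\phi_j$ of the bumps has barycentre exactly $j$.

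Let $\ell_j(a)$ be the multilinear hat functions of the lattice. They satisfy $\sum_j\ell_j=1$ and $\sum_j\ell_j(a)j=a$. Set $\theta_a^r=\sum_j\ell_j(a)\phi_j$. Its support lies within distance $5r/8$ of $a$, and the bounds follow from doubling. ∎

## 3. Moving averages along paths

Fix a smooth probability density $\eta$ supported in the unit ball of $\mathbb R^m$. Let $\eta_{a,r}$ be the probability density obtained from it by dilating $y_j$ by the factor $r\Psi(a,r)^j$. Define
$$S_rf(a,b,t)=\iint f(x,y,t)\,\theta_a^r(x)\,\eta_{a,r}(y-b)\,\omega(x)\,dx\,dy .$$
Under $T_{P,R}$, the operator $S_{\rho R}$ becomes an operator $S_\rho$ of the same form for the rescaled weights. Only the properties stated in Lemma 6 will be used. For a pair satisfying (4), write
$$G=(|\nabla f|^2+|F|^2)^{1/2}.$$

**Lemma 7.** *For each $L$ there is $C_1(L)$ with the following property. Let $\gamma$ be a path with $|\gamma|\le L$, $|\dot a|\le L$ and $t_1-t_0\ge1/L$. Let $r\le1$ and $r_0,r_1\in\{r/2,r\}$. Let $\mathcal T$ be the closed $C_1r$-neighbourhood of $\gamma$. If a regular pair satisfies (4) near $\mathcal T$, then*
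$$S_{r_1}f(\gamma(t_1))-S_{r_0}f(\gamma(t_0))\le C(L,r)\,\|G\|_{L^2(\mathcal T,\sigma)} .$$

*Proof.* Let $t_*$ be the midpoint of $[t_0,t_1]$, and set
$$\zeta_i(\xi)=\eta_{a(t_i),r_i}\big(e^{(t_i-t_*)N}\xi\big),\qquad i=0,1 .$$
These are probability densities, since $\det e^{sN}=1$. By (5), they are supported in $\{|\xi|\le C(L)r\}$ and have $C^1$ norm at most $C(L,r)$.

For such $\xi$, apply (6) on each half of the interval. This gives a path $(a_\xi,b_\xi)$ that agrees with $(a,b)$ at $t_0$ and $t_1$ and equals $(a(t_*),b(t_*)+\xi)$ at $t_*$. It stays within $C(L)r$ of $\gamma$, and $|\dot a_\xi|\le C(L)$. With $s=(t-t_0)/(t_1-t_0)$, put
$$\vartheta=(1-s)\,\theta^{r_0}_{a_\xi(t)}+s\,\theta^{r_1}_{a_\xi(t)},\qquad Z=\zeta_i\big(e^{-(t-t_*)N}(y-b_\xi(t))\big),\qquad K=\vartheta Z .$$
Then $K\ge0$, its support lies in $\mathcal T$ if $C_1$ is large, and $|\nabla K|+|YK|\le C(L,r)$.

Since $\dot b_\xi=Ea_\xi+Nb_\xi$, we have $(\partial_t+(Ea_\xi+Ny)\cdot\nabla_y)Z=0$. Hence
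$$YK=Z\,\partial_t\vartheta+\vartheta\,E(x-a_\xi)\cdot\nabla_yZ .$$
The measure $\vartheta\omega\,dx$ has mass one and barycentre $a_\xi(t)$. Therefore
$$\int YK\,\omega\,dx=0\quad\text{for a.e. }(y,t).$$

Let $M_{i,\xi}(t)=\iint fK\omega\,dx\,dy$. Let $c(y,t)$ be the $\omega$-mean of $f(\cdot,y,t)$ on $B_r(a_\xi(t))$. Using (4), $\operatorname{tr}N=0$ and the last identity, we get
$$M_{i,\xi}'(t)\le\iint\big(-F\cdot\nabla K\,w+(f-c)\,YK\,\omega\big)\,dx\,dy .$$
Apply Cauchy–Schwarz and $\mathrm{PI}(\omega)$, and integrate in time:
$$\big[M_{0,\xi}(t_*)-M_{0,\xi}(t_0)\big]+\big[M_{1,\xi'}(t_1)-M_{1,\xi'}(t_*)\big]\le C(L,r)\|G\|_{L^2(\mathcal T,\sigma)} .$$

By construction, $M_{i,\xi}(t_i)=S_{r_i}f(\gamma(t_i))$. At time $t_*$, the profile $\vartheta$ does not depend on $\xi$, and $Z=\zeta_i(y-b(t_*)-\xi)$. Average the inequality against $\zeta_1(\xi)\zeta_0(\xi')\,d\xi\,d\xi'$. Both terms at $t_*$ then have the kernel
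$$\vartheta(x)\,(\zeta_0*\zeta_1)(y-b(t_*)),$$
so they cancel. ∎

## 4. Sobolev and Poincaré inequalities

**Proposition 8.** *There is a structural $\kappa_0>1$ with the following property. Let (4) hold in a bounded open set $\Omega$, and write $\|G\|=\|G\|_{L^2(\Omega,\sigma)}$.*

*(a) Let $\Omega_\delta=\{P\in\Omega:\operatorname{dist}(P,\partial\Omega)>\delta\}$, where $\delta\le1$. Then*
$$\|f\|_{L^{2\kappa_0}(\Omega_\delta,\nu)}\le C\delta^{-C}\|f\|_{L^2(\Omega,\mu)}+C\|G\| .$$
*The constant depends on $\Omega$ only through $\sup_\Omega|P|$. The same bound holds for $\|f\|_{L^{2\kappa}(\Omega_\delta,\mu)}$ if $1\le\kappa<D/(D-2)$, with $C$ depending also on $\kappa$, $D$ and $C_D$.*

*(b) If a path in $\Omega$ leads from $P^-$ to $P^+$, there are balls $O^\pm\subset\Omega$ centred at $P^\pm$ such that*
$$\int_{O^-}\int_{O^+}\big(f(P')-f(P)\big)_+^2\,d\nu(P')\,d\nu(P)\le C\|G\|^2 .$$
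*The balls and $C$ depend only on the path, $\Omega$ and the structural constants.*

*Proof.* By shrinking $\Omega$ slightly and using Fatou's lemma, we may assume the pair is regular. Extend $G$ by zero.

*Step 1: a pointwise estimate.* Put $\tau(x,r)=\sum_{k\ge0}\Psi(x,2^{-k}r)$. Then $\Psi\le\tau\le C\Psi$ by (W3), and $\tau(x,r)-\tau(x,r/2)=\Psi(x,r)$. For $1\le|s|\le2$, define
$$S_r^sf(P)=(S_rf)\big(e^{s\tau(x_P,r)Y}P\big).$$

In the coordinates $T_{P,r}$, the points used in $S_r^s$ and $S_{r/2}^s$ lie on the path $t\mapsto(0,0,t)$. Their times are bounded and differ by $|s|$. So Lemma 7 applies at unit scale with structural $L$, and its tube lies in a structural cube $\mathcal Q$ centred at $0$. Put $\mathcal Q_r(P)=T_{P,r}\mathcal Q$ and
$$g_r(P)^2=\frac{\Psi(x_P,r)}{V(x_P,r)}\int_{\mathcal Q_r(P)}G^2\,d\sigma .$$
This is exactly the rescaled energy on $\mathcal Q$. If $\mathcal Q_r(P)\subset\Omega$ and $1\le s\le2$, we obtain
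$$S_{r/2}^{-s}f(P)-S_r^{-s}f(P)\le Cg_r(P),\qquad S_r^sf(P)-S_{r/2}^sf(P)\le Cg_r(P).$$

The operators $S_r^s$ are uniformly bounded on $L^1(\mu)$. Indeed, for fixed $a$ the flow preserves $db\,dt$, and $\int\theta_a^r(x)\omega(a)\,da\le C$ by doubling. Their kernels concentrate as $r\to0$, so $S_r^sf\to f$ in $L^1_{\rm loc}(\mu)$.

By (5), $\mathcal Q_r(P)$ has diameter at most $Cr^\beta$. Let $r\le c\delta^{1/\beta}$ and $I=\sum_{k\ge0}g_{2^{-k}r}$. Telescoping gives, for each $s\in[1,2]$,
$$S_r^sf-CI\le f\le S_r^{-s}f+CI\qquad\text{a.e. in }\Omega_\delta.\tag{7}$$

*Step 2: the size of $I$.* Let $\mathfrak m$ be $\mu$ or $\sigma$. For every $P'$,
$$\int\frac{\mathbf 1_{\{P'\in\mathcal Q_r(P)\}}}{\mathfrak m(\mathcal Q_r(P))}\,d\mathfrak m(P)\le C .$$
To see this, fix $x_P$. The set of $(y_P,t_P)$ that contribute has the same volume as a $(y,t)$-section of $\mathcal Q_r(P)$, because the flow preserves volume. The remaining integral over $|x_P-x_{P'}|\le Cr$ is bounded by doubling.

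By Fubini it follows that
$$\int_\Omega g_r^{2\kappa}\,d\mathfrak m\le C\sup_{P\in\Omega}\big[(\Psi/V)^\kappa\,\mathfrak m(\mathcal Q_r(P))\big]\,\|G\|^{2\kappa},$$
where $\Psi$ and $V$ are evaluated at $(x_P,r)$. The bracket is comparable to $\Psi(\Psi/V)^{\kappa-1}$ for $\mathfrak m=\mu$, and to $r^2(\Psi/V)^{\kappa-1}$ for $\mathfrak m=\sigma$. By (5), both are at most $Cr^{\beta/2}$ when $\kappa=\kappa_0$ is close to $1$.

By (3), $V\ge c\Psi^{D/2}$. So the first bracket is also at most $C\Psi^{\kappa-(\kappa-1)D/2}$. This is bounded by a positive power of $r$ if $\kappa<D/(D-2)$. Summing over dyadic scales gives
$$\|I\|_{L^{2\kappa_0}(\Omega,\nu)}\le C\|G\|,\qquad\|I\|_{L^{2\kappa}(\Omega,\mu)}\le C\|G\| .\tag{8}$$

*Step 3: proof of (a).* Take $r=c\delta^{1/\beta}$ and average (7) over $s\in[1,2]$. Then use (8) and
$$\int_1^2|S_r^{\pm s}f(P)|\,ds\le\frac C{V(x_P,r)}\int_{\mathcal Q_r(P)}|f|\,d\mu\le Cr^{-C}\|f\|_{L^2(\Omega,\mu)} .$$

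*Step 4: proof of (b).* Let $O^\pm$ have a small radius $r$, and let $P\in O^-$ and $P'\in O^+$. The points $e^{\tau(x_P,r)Y}P$ and $e^{-\tau(x_{P'},r)Y}P'$ lie within $Cr^\beta$ of $P^-$ and $P^+$ respectively. They are therefore joined by a path within $Cr^\beta$ of the given one, with $L$ independent of $r$.

Fix $r$ so small that the tubes of Lemma 7 lie in $\Omega$ and that (7) holds on $O^\pm$. Then $S_r^{-1}f(P')-S_r^{1}f(P)\le C\|G\|$. By (7),
$$f(P')-f(P)\le C\big(I(P)+I(P')+\|G\|\big)\quad\text{a.e.},$$
and (8) finishes the proof. ∎

## 5. Proof of Theorem 1

By scaling, take $T$ to be the identity and the weights normalized. Let $u\ge0$ be a supersolution. Replacing $u$ by $u+\varepsilon$ and letting $\varepsilon\to0$ at the end, we assume $u\ge\varepsilon>0$.

Fix $P^\pm\in\overline{U^\pm}$ and a path between them. Fix an intermediate point $P^0$ on the path, and an open set $\Omega'\Subset\Omega$ containing the path. Choose balls $O^-,O^0,O^+$ so that Proposition 8(b) holds in $\Omega'$ for both $(O^-,O^0)$ and $(O^0,O^+)$. By doubling, their $\nu$-measures are comparable to one.

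### Step 1: the logarithmic estimate

For $\alpha>0$ and $s\ge H$, let
$$f=\Phi(u)=\log\frac{u+e^s\alpha}{u+\alpha}.$$
Then $0\le f\le s$, $\Phi'<0$ and $\Phi''\ge(\Phi')^2$. Lemma 4 gives
$$\omega Yf\le\operatorname{div}(wA\nabla f)-wA\nabla f\cdot\nabla f .$$

Put $F=A\nabla f$, so that $G^2\le HA\nabla f\cdot\nabla f$ by (2). Test with $\chi^2$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ on $\Omega'$. This gives
$$H^{-1}\|\chi G\|_{L^2(\sigma)}^2\le Cs+C\|\chi G\|_{L^2(\sigma)} .$$
Hence $\|\chi G\|^2_{L^2(\sigma)}\le C(Hs+H^2)\le CHs$.

We have $f\le\log2$ where $u\ge e^s\alpha$, and $f\ge s-\log2$ where $u\le\alpha$. Also $s-2\log2\ge s/4$, since $s\ge2$. Proposition 8(b) now gives
$$\nu(O^-\cap\{u\ge e^s\alpha\})\;\nu(O^0\cap\{u\le\alpha\})\le CH/s .$$
The same holds for the pair $(O^0,O^+)$.

From now on let $\alpha$ be a $\nu$-median of $u$ on $O^0$. Use the first inequality at level $\alpha$ and the second at level $e^{-s}\alpha$. We obtain
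$$\nu\big(O^-\cap\{u\ge e^s\alpha\}\big)+\nu\big(O^+\cap\{u\le e^{-s}\alpha\}\big)\le CH/s .\tag{9}$$
For $0<s<H$ this estimate is trivial.

### Step 2: gain of integrability

Let $O_4$ be $O^-$ or $O^+$. For $1\le\rho\le4$, let $O_\rho$ be the concentric ball with $\rho/4$ times its radius. Let $\|\cdot\|_{p,\rho}$ denote the $L^p(O_\rho)$ norm for the measure $\nu/\nu(O_4)$. It is nondecreasing in $p$. Below, $0<\delta\le1$ and $\rho+\delta\le4$.

Let $q<1$ with $q\neq0$. If $u$ is a solution, allow also $1<q\le2$. Put $f=u^{q/2}$, $F=A\nabla f$ and $k=H|q|/|q-1|$. Apply Lemma 4 with $\Phi(u)=u^q/(q(q-1))$, test with $\chi^2$, and use (2):
$$\int\chi^2G^2\,d\sigma\le\frac k4\int f^2|Y\chi^2|\,d\mu+k\int\chi\,fG\,|\nabla\chi|\,d\sigma .$$
With a standard cutoff, this gives $\|G\|_{L^2(O_{\rho+\delta/2},\sigma)}\le C\delta^{-1}(1+k)\|f\|_{2,\rho+\delta}$.

By Lemma 4, $f$ is a subsolution if $q<0$, and $-f$ is a subsolution if $0<q\le2$. Proposition 8(a) therefore yields
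$$\|u^{q/2}\|_{2\kappa_0,\rho}\le C\delta^{-C}\Big(1+\frac{H|q|}{|q-1|}\Big)\|u^{q/2}\|_{2,\rho+\delta}.\tag{10}$$
The same bound holds for $\|u^{q/2}\|_{L^{2\kappa}(O_\rho,\mu)}$ when $1\le\kappa<D/(D-2)$.

For $q=2$, the argument needs only that $u$ is a positive subsolution. Apply this case to $\Phi_i(u)$, where the $\Phi_i$ are positive, increasing, convex, eventually affine $C^2$ functions that increase to $s^{q/2}$ on $[\varepsilon,\infty)$. By monotone convergence, (10) holds for all $q\ge2$ and all subsolutions $u\ge\varepsilon$.

### Step 3: iteration

Consider three cases:

1. $h=\alpha/u$ on $O^+$, with $p_*=\infty$.
2. $h=u/\alpha$ on $O^-$, with $p_*=\sqrt{\kappa_0}$.
3. $h=u/\alpha$ on $O^-$, with $p_*=\infty$, when $u$ is a solution.

The exponents $q_j=\kappa_0^{j+1/2}$, $j\in\mathbb Z$, stay away from $1$. In each case (10) gives, whenever $q_{j+1}\le p_*$,
$$\|h\|_{q_{j+1},\rho}\le\big[C\delta^{-C}(1+Hq_j)\big]^{2/q_j}\,\|h\|_{q_j,\rho+\delta}.$$

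Given $0<p\le1/H$, choose $q_j\in(p/\kappa_0,p]$. Iterate from $q_j$, using the gap $2^{-i-1}\delta$ at step $i\ge0$. Since $Hq_{j+i}\le\kappa_0^i$, the product of the constants is at most
$$\prod_{i\ge0}\big[C\delta^{-C}2^{Ci}\kappa_0^i\big]^{2\kappa_0^{-i}/q_j}\le(C\delta^{-C})^{1/p}.$$
Therefore, with $C$ independent of $H$,
$$\|h\|_{p_*,\rho}\le(C\delta^{-C})^{1/p}\,\|h\|_{p,\rho+\delta}\qquad(0<p\le1/H).\tag{11}$$

### Step 4: the Bombieri–Giusti argument

Let $\phi(\rho)=H^{-1}\log_+\|h\|_{p_*,\rho}$. By (11), $\phi(3)<\infty$. Let $\rho+\delta\le3$, and suppose that $\phi:=\phi(\rho+\delta)\ge e$. Take $p=(\log\phi)/(H\phi)$, so that $p\le1/H$ and $p/p_*\le\frac12$.

Split the integral at the level $\log h=H\phi/2$. Hölder's inequality and (9) give
$$\|h\|_{p,\rho+\delta}^p\le e^{pH\phi/2}+e^{pH\phi}(C/\phi)^{1/2}\le C\phi^{1/2}.$$
By (11),
$$\phi(\rho)\le\phi\cdot\Big(\frac12+\frac{\log(C\delta^{-C})}{\log\phi}\Big).$$
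The right side is at most $\frac34\phi$ unless $\phi\le(C\delta^{-C})^4$. Since $\phi(\cdot)$ is nondecreasing, in all cases
$$\phi(\rho)\le\tfrac34\phi(\rho+\delta)+C\delta^{-C}.$$
Iterating along $\rho_i=3-1/(i+1)$, $i\ge0$, gives $\phi(2)\le C$. That is,
$$\|h\|_{p_*,2}\le e^{CH}.$$

### Step 5: conclusion

Case 1 gives $\alpha\le e^{CH}\inf_{O_1^+}u$. For solutions, case 3 gives $\sup_{O_1^-}u\le e^{CH}\alpha$.

For (b) we may assume $p\ge1$. Choose $p<\kappa<D/(D-2)$, and apply the $\mu$-version of (10) with $q=p/\kappa<1$. Together with case 2, it gives $\|u\|_{L^p(O_1^-,\mu)}\le e^{CH}\alpha$.

Thus (a) and (b) hold for the pair $(O_1^-,O_1^+)$. Finitely many such products $O_1^-\times O_1^+$ cover $\overline{U^-}\times\overline{U^+}$. By Lebesgue's number lemma, there are finite open covers $\{U_i^-\}$ of $U^-$ and $\{U_j^+\}$ of $U^+$ such that each $U_i^-\times U_j^+$ lies in one of these products. Maximizing or summing over $i$, and minimizing over $j$, proves (a) and (b).

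For (c), let $u$ be any solution. The functions $1+\log(1+e^{\pm u})$ are subsolutions. Iterating (10) from $q=2$ shows that $u$ is locally bounded.

Let $W=(-1,1)^{n+m+1}$. Small balls $U^-$ and $U^+$ centred at $(0,0,-\frac12)$ and at $0$ form a configuration in $W$. By (W3), $T_{P,\rho r}W\subset T_{P,r}U^+$ for a structural $\rho\in(0,1)$. Apply (a) to $\sup u-u$ and to $u-\inf u$, with extrema over $T_{P,r}W$, and add the results:
$$\operatorname*{osc}_{T_{P,\rho r}W}u\le(1-e^{-CH})\operatorname*{osc}_{T_{P,r}W}u .$$
By (5), $T_{P,r}W$ contains a Euclidean ball of radius $cr^C$ about $P$, locally uniformly in $P$. This proves (c). ∎

## 6. Proof of Theorem 2

We adapt the semigroup argument of Kusuoka–Stroock and Saloff-Coste; see [SC]. The rescaling in Section 2 does not need admissibility. So normalize at an arbitrary ball. All constants below are independent of that ball.

Solutions of $\omega\partial_tu=\operatorname{div}(w\nabla u)$ are solutions of (1) that do not depend on $y$. Any time-directed segment in $(x,t)$ lifts to a path. Small neighbourhoods of its endpoints form a configuration in any bounded neighbourhood of the path. A finite covering gives the following statement.

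**(PH)** Let $\rho<\rho'$, and let $I^-<I^+$ be disjoint compact intervals in an open interval $I$. Nonnegative solutions in $B_{\rho'}\times I$ satisfy
$$\sup_{B_\rho\times I^-}u\le C\inf_{B_\rho\times I^+}u .$$

Only (PH) is used below. When $\omega=w$, the usual parabolic chaining derives (PH) from the single configuration of [N]. So the conclusion of [N, Theorem 1.2] already forces (W1) and (W2).

Consider the form $\mathcal E(f)=\int_{B_4}|\nabla f|^2w$ on restrictions of smooth functions. It is closable in $L^2(B_4,\omega)$, as one sees by applying the standing assumption to $\arctan f_j$. Its closure generates a symmetric Markov semigroup $\mathsf P_t$ with $\mathsf P_t1=1$. For bounded $f$, the function $\mathsf P_tf$ is a bounded solution with finite energy up to $t=0$. Truncating its smooth approximations shows that it belongs to $\mathcal H$. Norms in this section refer to $\omega\,dx$ on $B_4$.

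**Doubling of $\omega$.** Extend $\mathsf P_t\mathbf 1_{B_1}$ by $1$ for $t\le0$. The result is a solution in $B_1\times\mathbb R$. By (PH) it is at least $c$ on $B_{1/2}\times[\frac14,\frac12]$. Applying (PH) again, now in $B_4\times(0,\infty)$, and using $L^2$ continuity in time, we get
$$\mathsf P_1\mathbf 1_{B_1}\ge c\quad\text{on }B_3 .$$
Integration gives $c\,\omega(B_3)\le\omega(B_1)$. Hence $\omega$ is doubling.

**Poincaré inequality for $\omega$.** For bounded $f\ge0$, the last display, symmetry, (PH) and conservation of mass give
$$c\int_{B_3}f\omega\le\int_{B_1}(\mathsf P_1f)\,\omega\le\sup_{B_3}\mathsf P_1f\le C\inf_{B_3}\mathsf P_2f\le C\|f\|_1 .\tag{12}$$
For smooth $f$ we have
$$\mathsf P_2(f^2)-(\mathsf P_2f)^2=\inf_{k\in\mathbb Q}\mathsf P_2\big((f-k)^2\big)\ge0 .$$
By (12), this function is at least $c\inf_k\int_{B_3}(f-k)^2\omega$ on $B_3$. Its integral equals $\|f\|_2^2-\|\mathsf P_2f\|_2^2$, which is at most $4\mathcal E(f)$. Undoing the normalization gives $\mathrm{PI}(\omega)$.

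**Doubling of $w$, and (W3).** For $\rho\le1$, take a smooth $f$ with $\mathbf 1_{B_{\rho/2}}\le f\le\mathbf 1_{B_\rho}$ and $|\nabla f|\le4/\rho$. Then $\mathcal E(f)/\|f\|_2^2\le C/\Psi(0,\rho)$. Jensen's inequality for the spectral measure and (12) give
$$e^{-C/\Psi(0,\rho)}\|f\|_2^2\le\langle\mathsf P_1f,f\rangle\le C\|f\|_1^2\le C\,\omega(B_\rho)\|f\|_2^2 .$$
Doubling on $\mathbb R^n$ implies $\omega(B_\rho)\le C\rho^c$. So there is a uniform $\rho_0<\frac12$ with $\Psi(0,\rho_0)\le\frac12$. In the original variables,
$$\Psi(x,\rho_0r)\le\tfrac12\Psi(x,r)\quad\text{for all }x,r .$$
Since $\omega$ is doubling, this implies $w(B_r)\le Cw(B_{\rho_0r})$, so $w$ is doubling. Iterating the same inequality gives (W3).

**Condition (W2).** Apply Lemma 5 with $w_1=\omega$ and $w_2=w$, for which $\Psi_2=r^2$. ∎

## 7. Proof of Theorem 3

Normalize, and choose $R$ with $\Omega\subset B_R\times\mathbb R^{m+1}$. Applying $\mathrm{PI}(\omega)$ and $\mathrm{PI}(w)$ on $B_{2R}$ gives
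$$\int f^2(\omega+w)\le C\int|\nabla f|^2w\qquad(f\in C_c^\infty(B_R)).$$
Let $\mathcal V$ be the completion of $C_c^\infty(B_R)$ in the norm $\|\nabla f\|_{L^2(w)}$.

**(i)** For small fixed $\varepsilon>0$, the Lax–Milgram lemma gives $\psi\in\mathcal V$ with $-\operatorname{div}(w\nabla\psi)=\varepsilon\omega(1+\psi)$. Testing with $\psi_-$ shows that $\psi\ge0$.

Choose $\Lambda\ge1$ with $\Lambda+1/\Lambda=H$. Then $u=e^{-\varepsilon\Lambda t}(1+\psi(x))$ solves (1) with $A=\Lambda I$. Let $g>0$ be the time gap between $\overline{U^-}$ and $\overline{U^+}$. We get
$$\frac{\sup_{U^-}u}{\inf_{U^+}u}\ge\frac{e^{\varepsilon gH/2}}{\inf_{U^+}(1+\psi)} .$$

**(ii)** Suppose that (b) holds uniformly for $A=I$ and some $p>1$. We show that (3) holds with $D=2p'$, where $p'=p/(p-1)$. Since $p=D/(D-2)$ for this $D$, the claim follows.

Fix $P_1\in U^-$. For $r$ below a uniform bound, $W_r=T_{P_1,r}W$ lies in $U^-$. Write $\Psi$ and $V$ for their values at $(x_{P_1},r)$. Let $\varphi$ be a fixed bump on $W$ with values in $[0,1]$, transported to $W_r$. Then
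$$\mu(W_r)\approx\int\varphi^2d\mu\approx V,\qquad|Y\varphi|\le C/\Psi,\qquad\int|\nabla\varphi|^2d\sigma\le CV/\Psi .$$

The bilinear form $\int\nabla u\cdot\nabla\zeta\,d\sigma+\int u(\zeta-Y\zeta)\,d\mu$ is continuous in $u\in L^2(\mathbb R^{m+1};\mathcal V)$ for each test function $\zeta$. It is coercive on test functions. Lions' version of the Lax–Milgram lemma [L, Ch. III] gives $u$ in this space with
$$\omega(Yu+u)-\operatorname{div}(w\nabla u)=\omega\varphi .$$

Let $\Phi(0)=\Phi'(0)=0$, with $\Phi''$ bounded and continuous. As in Lemma 4, test the regularized equation with $\Phi'(u_\varepsilon)\chi_k$. Here $\chi_k=\chi(y_1/k,\dots,y_\ell/k^\ell,t/k)$ is a cutoff with $|Y\chi_k|\le C/k$ for $x\in B_R$. Letting $\varepsilon\to0$ and then $k\to\infty$ gives
$$\int\Phi''(u)|\nabla u|^2d\sigma+\int\Phi'(u)u\,d\mu=\int\Phi'(u)\varphi\,d\mu .$$
We use three choices of $\Phi$.

* A convex $\Phi$ that vanishes exactly on $[0,\infty)$ gives $u\ge0$.
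* Taking $\Phi'(s)=\tanh(js)$ and letting $j\to\infty$ gives $\int u\,d\mu\le CV$.
* Taking $\Phi(s)=s^2/2$ gives $\int|\nabla u|^2d\sigma\le M$, where $M=\int_{W_r}u\,d\mu$.

Testing the equation with $\varphi$ now yields
$$cV\le C(MV/\Psi)^{1/2}+CM/\Psi .$$
Hence $M\ge cV\Psi$, and Hölder's inequality gives $\|u\|_{L^p(U^-,\mu)}\ge c\Psi V^{1/p}$.

On the other hand, $e^tu$ is a nonnegative supersolution of (1), and $\inf_{U^+}e^tu\le C\int u\,d\mu\le CV$. So (b) gives $\Psi V^{1/p}\le CV$, that is, $V\ge c\Psi^{p'}$. By (5), the same bound holds for the remaining $r\le1$, and both quantities are comparable to one at $r=1$. The centre and scale of the normalization were arbitrary, so this is (3) with $D=2p'$. ∎

## 8. Sharp transfer of regularity

In [N, Proposition 3.1] the gain of regularity is a small exponent depending on $[w]_{A_2}$. In $y$, Bouchut's exponent $1/3$ [B], which is optimal for $w=1$, holds for every admissible weight. We follow the multiplier proof of [N], but control the resonant slab by the Poincaré inequality.

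**Proposition 9.** *Let $\ell=1$ and let $\omega=w$ be admissible. Let $f\in\mathcal H$ and $F,g\in L^2(\mu)$ be compactly supported, with $wYf=\operatorname{div}(wF)+wg$. Then, with all norms in $L^2(\mu)$,*
$$\||D_y|^{1/3}f\|\le C\big(\|f\|+\|\nabla f\|+\|F\|+\|g\|\big).$$

*Proof.* Take the Fourier transform in $(y,t)$ and fix a frequency $(\xi,\tau)$. Put $h=\hat f(\cdot,\xi,\tau)$ and $k=|E^T\xi|\approx|\xi|$. Frequencies with $k\le1$ are controlled by $\|f\|$.

For $k>1$, put $\delta=k^{-1/3}$ and $d(x)=(Ex\cdot\xi+\tau)/k$. The function $d$ is the signed distance to a hyperplane, and
$$ikd\,h\,w=\operatorname{div}(w\hat F)+w\hat g .$$
Test with $\bar h\,d/(d^2+\delta^2)$. With norms in $L^2(w)$,
$$J:=\int\frac{d^2}{d^2+\delta^2}|h|^2w\le\delta^2\|\hat F\|\|\nabla h\|+\delta\|\hat F\|\|h\|+\delta^2\|\hat g\|\|h\| .$$

Every ball of radius $4\delta$ contains a ball of radius $\delta$ on which $|d|\ge\delta$. By (W1), (W2) and a covering with bounded overlap,
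$$\|h\|^2\le C\delta^2\|\nabla h\|^2+CJ .$$
Young's inequality gives $k^{2/3}\|h\|^2\le C(\|\nabla h\|^2+\|\hat F\|^2+\|\hat g\|^2)$. Integrate in $(\xi,\tau)$ and apply Plancherel's theorem. ∎
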